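# Powers of nilpotents and the duality for the $\mathfrak{sl}_2$ weight system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakorko and Zinova proved Lando's conjectured duality between the values of the $\mathfrak{sl}_2$ weight system on the joins of a graph, and of its complement, with edgeless graphs. We give a short elementary proof. Complementing the graph reverses a word in $U(\mathfrak{sl}_2)$. Every word is a combination, with central coefficients, of powers $z^k$ of nilpotent elements. Such a power reads the same backwards, and adding a chord around it multiplies it by $c-k(k+1)/2$. These observations prove both the duality and the Kazarian–Zinova expansion in which it is stated.

## 1. The theorem

Let $x_1,x_2,x_3$ be an orthonormal basis of $\mathfrak{sl}_2=\mathfrak{sl}_2(\mathbb C)$ for the form $2\operatorname{Tr}(xy)$. Let $U$ be the universal enveloping algebra, and let $c=x_1^2+x_2^2+x_3^2$ be the Casimir element, which is central. All products and powers of elements of $\mathfrak{sl}_2$ below are taken in $U$.

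Reading a chord diagram around its circle gives a word in which every chord occurs twice. Assign one of $x_1,x_2,x_3$ to each chord, multiply along the word, and sum over all assignments. The result $w(D)$ lies in $\mathbb C[c]$ and does not depend on the starting point or on the orthonormal basis. This is the $\mathfrak{sl}_2$ weight system of Bar-Natan and Kontsevich; see [1, Chapter 6].

The *intersection graph* of a diagram has the chords as vertices, two being adjacent when their ends alternate. Chmutov and Lando [2] proved that $w(D)$ depends only on this graph, so one writes $w(G)$ for an intersection graph $G$. Their theorem is needed here only to make this notation meaningful, since we prove an identity between explicit diagrams.

For a simple graph $\Gamma$, let $\overline\Gamma$ be its complement. Let $(\Gamma,n)$ be the graph obtained by adding $n$ pairwise nonadjacent vertices, each adjacent to every vertex of $\Gamma$. Put
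$$u_k=c-\frac{k(k+1)}2 .$$

**Theorem.** *Let $\Gamma$ be a simple graph with $m$ vertices such that $(\Gamma,1)$ is an intersection graph. Then $(\Gamma,n)$ and $(\overline\Gamma,n)$ are intersection graphs for all $n\ge0$, and the following hold.*

**(a)** *There are unique polynomials $r_0^{(\Gamma)},\dots,r_m^{(\Gamma)}\in\mathbb C[c]$ such that*
$$w((\Gamma,n))=\sum_{k=0}^m r_k^{(\Gamma)}\,u_k^{\,n}\qquad\text{for all }n\ge0,$$
*and likewise for $\overline\Gamma$.*

**(b)** *For $0\le k\le m$,*
$$r_k^{(\overline\Gamma)}=(-1)^{m-k}\,r_k^{(\Gamma)}.$$

### Previous work

The expansion (a) is due to Kazarian and Zinova [7]. The duality (b) was conjectured by Lando and is the main theorem of Zakorko and Zinova [6, Theorem 1.1]. Theirs is the only earlier proof of (b) that I know. It works in an algebra of *shares*, which are chord diagrams on two strands, and has four main steps.

1. Shares are reduced to a normal form using the four-term relations and the Chmutov–Varchenko relations [3].
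2. The algebra of shares is identified with a polynomial ring, using Zakorko's continued fraction for complete graphs [5].
3. The eigenvalues of a chord-adding operator are read off from a generating function computed in [7]. Its eigenspaces have rank one.
4. Signed reversal of one strand is shown to be well defined on the algebra and to commute with this operator. Its sign on each eigenspace is then found from leading terms.

### What is new

The contribution of this note is the proof. I keep two ideas from [5, 6, 7]: adding a chord is a linear operator, and complementation is the reversal of a strand. The new step is to apply both operations to a single strand, that is, to $U$ itself, and to evaluate them on powers of nilpotents, where both are explicit.

This removes the algebra of shares, the four- and six-term relations, the generating functions and the rank-one argument. No result of [3, 5, 6, 7] is used, and (a) is proved along with (b).

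That powers of nilpotents span $U$ over its center is the easiest case of a classical theorem of Kostant [4]. Lemma 2 proves the statement we need directly from the binomial theorem, so no representation theory is required either.

## 2. Two lemmas

Define linear maps $T,S\colon U\to U$ by
$$T(A)=\sum_{i=1}^3x_iAx_i,\qquad S(y_1\cdots y_m)=(-1)^m\,y_m\cdots y_1\quad(y_j\in\mathfrak{sl}_2).$$

The map $T$ adds a chord around a word. It does not depend on the orthonormal basis, because the tensor $\sum_i x_i\otimes x_i$ does not.

The map $S$ is the usual antipode. It is well defined because it reverses products and sends each defining relation $xy-yx-[x,y]$ to its negative. Since $c$ is central and $S(c)=c$, both $T$ and $S$ are $\mathbb C[c]$-linear.

We use the matrices
$$e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad h=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
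for which $[h,e]=e$ and $[e,f]=2h$. The orthonormal basis $\frac12(e+f),\ \frac1{2\sqrt{-1}}(e-f),\ h$ gives
$$T(A)=hAh+\tfrac12(eAf+fAe).$$
In particular $c=T(1)=h^2+\frac12(ef+fe)$, so
$$ef=c-h^2+h,\qquad fe=c-h^2-h. \tag{1}$$

By a *nilpotent* we mean an element $z\in\mathfrak{sl}_2$ that is a nonzero nilpotent matrix. Recall that $z^k$ denotes its power in $U$, with $z^0=1$.

**Lemma 1.** *For every nilpotent $z$ and every $k\ge0$,*
$$S(z^k)=(-1)^kz^k,\qquad T(z^k)=u_kz^k .$$

*Proof.* The first identity is immediate from the definition of $S$.

Conjugation by an invertible matrix preserves the bracket and the form. It therefore induces an automorphism of $U$ that commutes with $T$ and fixes $c$. Every nilpotent is conjugate to $e$, so we may assume $z=e$. By (1) and the relation $e^kh=(h-k)e^k$,
$$
\begin{aligned}
T(e^k)&=he^kh+\tfrac12e^k(ef)+\tfrac12(fe)e^k\\
&=\Big[h(h-k)+\tfrac12\big(c-(h-k)^2+(h-k)\big)+\tfrac12\big(c-h^2-h\big)\Big]e^k\\
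&=\big(c-\tfrac12k^2-\tfrac12k\big)e^k. \qquad\blacksquare
\end{aligned}
$$

**Lemma 2.** *Every product of $m$ elements of $\mathfrak{sl}_2$ is a $\mathbb C[c]$-linear combination of powers $z^k$, with $z$ nilpotent and $0\le k\le m$.*

*Proof.* We use induction on $m$, the case $m=0$ being trivial. By the induction hypothesis, we may work modulo the $\mathbb C[c]$-span $F$ of all products of fewer than $m$ elements.

Put $a_0=e$, $a_1=h$, $a_2=-f$. It suffices to treat the products $a_{j_1}\cdots a_{j_m}$. Modulo $F$, such a product is unchanged by either of two moves:

- swapping adjacent factors, since their commutator lies in $\mathfrak{sl}_2$;
- replacing $a_0a_2$ by $a_1^2$, since $a_1^2-a_0a_2=c+h$ by (1).

These moves preserve $s=j_1+\dots+j_m$. They reduce the product to $a_0^{m-s}a_1^{s}$ if $s\le m$, and to $a_1^{2m-s}a_2^{s-m}$ if $s\ge m$. Call this reduced product $b_s$.

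For every $t\in\mathbb C$, the matrix
$$z(t)=a_0+2t\,a_1+t^2a_2=\begin{pmatrix}t&1\\-t^2&-t\end{pmatrix}$$
is a nilpotent. Expanding its $m$th power and using $(1+2t+t^2)^m=(1+t)^{2m}$, we get
$$z(t)^m\equiv\sum_{s=0}^{2m}\binom{2m}{s}t^s\,b_s \pmod F .$$
Interpolation at $2m+1$ distinct values of $t$ expresses each $b_s$, modulo $F$, as a linear combination of the powers $z(t)^m$. $\blacksquare$

## 3. Proof of the theorem

**The diagrams.** Choose a diagram with intersection graph $(\Gamma,1)$, and let $*$ be the chord of the added vertex. It crosses all other chords. After numbering these suitably, the diagram therefore reads
$$*\;\;1\,2\cdots m\;\;*\;\;\pi(1)\cdots\pi(m)$$
for some permutation $\pi$. For $n\ge0$, consider the diagrams
$$
\begin{aligned}
D_n&=\ *_1\cdots *_n\;\;1\,2\cdots m\;\;*_n\cdots *_1\;\;\pi(1)\cdots\pi(m),\\
\overline D_n&=\ *_1\cdots *_n\;\;m\cdots2\,1\;\;*_n\cdots *_1\;\;\pi(1)\cdots\pi(m).
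\end{aligned}
$$
The starred chords cross every numbered chord and do not cross one another. Two numbered chords cross exactly when they occur in the same order in the two numbered blocks. Hence $D_n$ and $\overline D_n$ have intersection graphs $(\Gamma,n)$ and $(\overline\Gamma,n)$, respectively.

**Their values.** For $I=(i_1,\dots,i_m)\in\{1,2,3\}^m$, put
$$A_I=x_{i_1}\cdots x_{i_m},\qquad B_I=x_{i_{\pi(1)}}\cdots x_{i_{\pi(m)}} .$$
By the definition of $w$,
$$w(D_n)=\sum_IT^n(A_I)\,B_I,\qquad w(\overline D_n)=(-1)^m\sum_IT^n\big(S(A_I)\big)\,B_I .$$
By Lemma 2, we can write $A_I=\sum_{k=0}^mA_{I,k}$, where $A_{I,k}$ is a $\mathbb C[c]$-linear combination of $k$th powers of nilpotents. By Lemma 1, $T$ multiplies $A_{I,k}$ by $u_k$, and $S$ multiplies it by $(-1)^k$. Setting $R_k=\sum_IA_{I,k}B_I\in U$, we obtain
$$w(D_n)=\sum_{k=0}^mu_k^{\,n}R_k,\qquad w(\overline D_n)=\sum_{k=0}^m(-1)^{m-k}\,u_k^{\,n}R_k. \tag{2}$$

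**The coefficients.** The Vandermonde matrix $(u_k^{\,n})_{0\le n,k\le m}$ has determinant $\prod_{j<k}(u_k-u_j)$, which is a nonzero constant. It is thus invertible over $\mathbb C[c]$. Consequently, each $R_k$ is a $\mathbb C[c]$-linear combination of $w(D_0),\dots,w(D_m)$ and so lies in $\mathbb C[c]$. Invertibility also shows that the coefficients in (a) are unique.

Formula (2) now proves (a) for both graphs, with
$$r_k^{(\Gamma)}=R_k,\qquad r_k^{(\overline\Gamma)}=(-1)^{m-k}R_k .$$
This is (b). $\blacksquare$

## 4. Remark: an arbitrary chord

The involution in [6] is also defined on shares having chords with both ends on one strand. The proof above covers this setting too, because the chord $*$ need not cross all the others.

Let $*\,\alpha\,*\,\beta$ be any chord diagram, where the word $\alpha$ has length $\ell$ and $*$ crosses $d$ chords. Every other chord has zero or two ends in $\alpha$, so $\ell\equiv d\pmod 2$. Let $D_n$ be obtained by replacing $*$ with $n$ parallel chords, and let $\overline D_n$ be obtained from $D_n$ by reversing $\alpha$. The reversal complements the adjacencies among the $d$ chords that cross $*$ and changes no others.

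Take $A_I$ and $B_I$ to be the products along $\alpha$ and $\beta$, with $I$ running over all assignments to the unstarred chords. The computation of Section 3, with $\ell$ in place of $m$, gives polynomials $R_k\in\mathbb C[c]$ such that
$$w(D_n)=\sum_{k=0}^{\ell}R_k\,u_k^{\,n},\qquad w(\overline D_n)=\sum_{k=0}^{\ell}(-1)^{d-k}R_k\,u_k^{\,n}.$$
So the duality holds for local complementation at any vertex of any intersection graph.

## References

1. S. Chmutov, S. Duzhin, J. Mostovoy, *Introduction to Vassiliev Knot Invariants*, Cambridge University Press, 2012; arXiv:1103.5628.
2. S. V. Chmutov, S. K. Lando, *Mutant knots and intersection graphs*, Algebr. Geom. Topol. **7** (2007), 1579–1598; arXiv:0704.1313.
3. S. V. Chmutov, A. N. Varchenko, *Remarks on the Vassiliev knot invariants coming from $\mathfrak{sl}_2$*, Topology **36** (1997), 153–178.
4. B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. **85** (1963), 327–404.
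5. P. E. Zakorko, *Values of the $\mathfrak{sl}_2$ weight system at chord diagrams with complete intersection graphs*, Sb. Math. **214**:7 (2023), 934–951.
6. P. Zakorko, P. Zinova, *Duality for the $\mathfrak{sl}_2$ weight system*, arXiv:2407.01144 (2024).
7. P. A. Zinova, M. E. Kazarian, *Algebra of shares, complete bipartite graphs and $\mathfrak{sl}_2$ weight system*, Mat. Sb. **214**:6 (2023), 87–109.
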